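\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\title{\scshape On the commutator modulus of continuity for functions with convex derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\un}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}
\maketitle

\begin{abstract}
Let $f\geq 0$ be a continuous concave function on $[0,\infty)$ whose derivative is convex. We prove that
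\[\un{f(A)X-Xf(B)}\leq f(\un{AX-XB})\]
for every unitarily-invariant norm, all $A,B\geq0$ and $\un X\leq 1$. Thus operator monotonicity, the usual hypothesis for sharp inequalities of this kind, can be replaced by the sign of the third derivative. The theorem covers all Bernstein functions and many functions that are not twice differentiable. As far as we know it is new even for $X=I$, where it gives $\|e^{-A}-e^{-B}\|\leq 1-e^{-\|A-B\|}$. It contains conjectures of Pedersen and Herrera as special cases.

We also find the commutator modulus of continuity on $\R$ of the odd extension of every Bernstein function. In particular, the best operator H\"older constant of $\sgn(x)|x|^r$ is $2^{1-r}$ for all $0<r<1$. Finally, we show that Ando's stronger inequality, with $f$ inside the norm, does not extend to these functions.
\end{abstract}

\section{Introduction}

Let $B(\HH)$ denote the bounded operators on a Hilbert space $\HH$, with operator norm $\|-\|$. By a unitarily-invariant norm we mean a norm $\un-$ given by a symmetric gauge function of the singular values. Examples are the operator norm, the Schatten norms and the Ky Fan norms $\|-\|_{(k)}$. We use two standard facts (\cite{Bhatia}, \cite{Simon}). First, $\un{SYT}\leq\|S\|\un Y\|T\|$. Second, if $\|Y\|_{(k)}\leq\|Z\|_{(k)}$ for all $k$ then $\un Y\leq\un Z$. Throughout, $\HH$ may be infinite dimensional, $A,B\in B(\HH)$ are self-adjoint, and $0<\un X<\infty$.

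Let $f$ be continuous on a closed set $\F\subset\R$, with modulus of continuity $\omega_{f,\F}$. Its operator and commutator moduli of continuity (\cite{APmod}) are
\begin{align*}
\Omega_{f,\F}(\delta)&=\sup\{\|f(A)-f(B)\|:\|A-B\|\leq\delta\},\\
\Omega^\flat_{f,\F}(\delta)&=\sup\{\|f(A)X-Xf(B)\|:\|X\|\leq1,\ \|AX-XB\|\leq\delta\},
\end{align*}
where $A$ and $B$ have spectrum in $\F$. Clearly $\omega_{f,\F}\leq\Omega_{f,\F}\leq\Omega^\flat_{f,\F}$, and both inequalities can be strict. A Lipschitz function need not be operator Lipschitz. The ratio $\Omega^\flat_{f,\R}/\Omega_{f,\R}$ can be as large as $\csc(1)$ (Theorem 4.1 of \cite{Herrera}). This paper is about functions for which all three moduli agree.

The classical result in this direction is the following.
\begin{thm}[\cite{KK}, \cite{Ando}]\label{Ando}
If $f\geq0$ is operator monotone on $[0,\infty)$ and $A,B\geq0$ are matrices, then
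\begin{equation}\label{Ando ineq}
\un{f(A)-f(B)}\leq\un{f(|A-B|)}.
\end{equation}
In particular, $\|f(A)-f(B)\|\leq f(\|A-B\|)$.
\end{thm}

The corresponding commutator inequality is
\begin{equation}\label{CI}
\un{f(A)X-Xf(B)}\leq C\un X f\left(\frac{\un{AX-XB}}{\un X}\right),\qquad A,B\geq0.
\end{equation}
Pedersen (\cite{Pedersen}) conjectured that $C=1$ for $f(x)=x^r$, $0<r<1$, and the operator norm. Herrera (Conjecture 1.9 of \cite{Herrera}) conjectured it for all operator monotone $f\geq0$ and all unitarily-invariant norms. For the operator norm, $C=5/4$ was obtained for powers in \cite{Pedersen} and for operator monotone functions by Bhatia and Kittaneh (\cite{BK}). Herrera lowered this to $1.01975$ for all unitarily-invariant norms, and to $1.00891$ for $x^{1/2}$.

\vspace{0.1in}

We now discuss the role of operator monotonicity. Some condition beyond concavity is needed. Audenaert and Aujla (\cite{AA}) showed that (\ref{Ando ineq}) fails for concave functions. For $f(x)=\min(x,1)$ and the operator norm, (\ref{CI}) fails for every $C$ (Example 9.1 of \cite{Herrera}). For this reason Section 9 of \cite{Herrera} declines to count two known special cases of the conjecture as evidence for it: they turn out not to use operator monotonicity. For Bernstein functions, estimates with larger constants are known, even for semigroup generators on Banach spaces (\cite{Mirotin}).

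On the other hand, the limiting form of (\ref{CI}) for very small commutators is known under a much weaker hypothesis. If $f\in C^1([0,\infty))$ and $f'$ is convex and decreases to zero, then P\'olya's criterion for positive definiteness gives
\[\un{f(A)X-Xf(B)}\leq f'(0)\un{AX-XB}\]
(see \cite{APolf} and Lemma 3.4 of \cite{Herrera}). We show that convexity of the derivative already gives the exact inequality at every scale.

Let $\PP$ be the class of continuous concave functions $f\geq0$ on $[0,\infty)$ that have a convex derivative on $(0,\infty)$.

\vspace{0.1in}

In Section \ref{Functions} we recall the integral representation of $\PP$ and list examples.

In Section \ref{Bounds} we describe the estimates for kernels that we use.

In Section \ref{Reductions} we reduce the problem to the single function $1-(1-x)_+^2$ and to commutators of norm at most $\frac12\un X$.

In Section \ref{Examples} we illustrate the method on a rational function, and deduce the commutator modulus of continuity of $\arctan x$ and $x/\sqrt{1+x^2}$.

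In Section \ref{Main} we prove the main theorem:
\begin{thm}\label{Main Thm}
If $f\in\PP$, then (\ref{CI}) holds with $C=1$ for every unitarily-invariant norm. If moreover $f(0)=0$, then
\[\omega_{f,[0,\infty)}=\Omega_{f,[0,\infty)}=\Omega^\flat_{f,[0,\infty)}=f.\]
\end{thm}
By concavity, the right-hand side of (\ref{CI}) is at most $Cf(\un{AX-XB})$ when $\un X\leq1$. The class $\PP$ contains the continuous non-negative operator monotone functions, so the two conjectures above are special cases. But it also contains $1-e^{-x}$ and $1-(1-x)_+^r$ for $r\geq2$, which are not even monotone on $2\times2$ matrices. For instance, we obtain
\begin{align*}
\|e^{-A}-e^{-B}\|&\leq 1-e^{-\|A-B\|}&&\text{for }A,B\geq0,\\
\|A^r-B^r\|&\leq 1-(1-\|A-B\|)^r&&\text{for }0\leq A,B\leq I,\ r\geq2.
\end{align*}
The proof uses neither Theorem \ref{Ando} nor any order property of $f$ on operators.

In Section \ref{Odd} we remove the positivity of $A$ and $B$:
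\begin{thm}\label{Odd Thm}
Let $f$ be an odd function on $\R$ whose restriction to $[0,\infty)$ is a Bernstein function. Then for all self-adjoint $A,B$ and every unitarily-invariant norm,
\begin{equation}\label{OI}
\un{f(A)X-Xf(B)}\leq 2\un Xf\left(\frac{\un{AX-XB}}{2\un X}\right).
\end{equation}
Consequently, $\omega_{f,\R}(\delta)=\Omega_{f,\R}(\delta)=\Omega^\flat_{f,\R}(\delta)=2f(\delta/2)$.
\end{thm}
For $f(x)=\sgn(x)|x|^r$, $0<r<1$, this is the sharp inequality
\begin{equation}\label{Mazur}
\un{f(A)X-Xf(B)}\leq 2^{1-r}\un X^{1-r}\un{AX-XB}^r.
\end{equation}
In the operator norm, (\ref{Mazur}) follows from work of Joci\'c (\cite{Jocic}) when $r\leq1/3$, and when $X=I$ and $r\leq1/2$. For H\"older estimates without the sharp constant, see \cite{APhz} and \cite{Ricard}.

In Section \ref{Limits} we show that (\ref{Ando ineq}) fails for $1-e^{-x}$. So (\ref{CI}) and (\ref{Ando ineq}), which have been studied under the same hypothesis, hold for different classes of functions.

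\section{Functions with Convex Derivative}\label{Functions}

The extreme functions of $\PP$ are built from
\[f_*(x)=1-(1-x)_+^2.\]
The following representation is classical.
\begin{lemma}\label{representation}
If $f\in\PP$, there are $m\geq0$ and a positive measure $\mu$ on $(0,\infty)$ such that
\[f(x)=f(0)+mx+\int_0^\infty\frac{t^2}{2}f_*(x/t)\,d\mu(t).\]
This formula may be differentiated under the integral sign at every $x>0$.
\end{lemma}
\begin{proof}
A non-negative concave function on $[0,\infty)$ is non-decreasing, so $f'$ decreases to a limit $m\geq0$. The right derivative of $f'$ increases to $0$. Let $\mu$ be its Stieltjes measure. Then
\[f'(x)=m+\int_0^\infty(t-x)_+\,d\mu(t).\]
Now integrate from $0$ to $x$ and use Tonelli's theorem.
\end{proof}

A continuous function $f\geq0$ on $[0,\infty)$ is a \emph{Bernstein function} if $f'$ is completely monotone on $(0,\infty)$. Equivalently (\cite{SSV}),
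\begin{equation}\label{Bernstein}
f(x)=f(0)+mx+\int_0^\infty(1-e^{-tx})\,d\mu(t)
\end{equation}
with $m\geq0$ and $\mu\geq0$. By Loewner's theorem, every continuous non-negative operator monotone function on $[0,\infty)$ is a Bernstein function. Every Bernstein function belongs to $\PP$. Both inclusions are strict, as $1-e^{-x}$ and $f_*$ show.

\section{Commutator Bounds}\label{Bounds}

Earlier estimates (\cite{Boyadzhiev}, \cite{OP}, \cite{LV}, \cite{Herrera}) can be described as writing $f=h+g$, where $h$ has small range and $g$ is commutator Lipschitz. We keep this idea but split the function $f(x)-f(y)$ of two variables. The pieces are estimated by the standard factorization bound for Schur multipliers (see \cite{APolf}), which we state with a weight.

Let $M$ be a real function on $\F\times\F$ and let $q\geq0$ be a function on $\F$. We write $M\preceq q$ if there are maps $U,V$ from $\F$ to a real Hilbert space such that
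\[M(x,y)=\langle U(x),V(y)\rangle,\qquad |U(x)|^2\leq q(x),\qquad |V(x)|^2\leq q(x).\]
For functions $u,v$ with values in $\R$, or in a real Hilbert space, put
\begin{align*}
u^{\otimes2}(x,y)&=\langle u(x),u(y)\rangle,\\
(u\odot v)(x,y)&=\langle u(x),v(y)\rangle+\langle v(x),u(y)\rangle,\\
(u\wedge v)(x,y)&=\langle u(x),v(y)\rangle-\langle v(x),u(y)\rangle.
\end{align*}

\begin{lemma}\label{rules}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $M_1\preceq q_1$ and $M_2\preceq q_2$, then $M_1+M_2\preceq q_1+q_2$, $M_1M_2\preceq q_1q_2$, and $\lambda M_1\preceq|\lambda|q_1$ for $\lambda\in\R$.
\item $u^{\otimes2}\preceq|u|^2$.
\item For every $\lambda>0$, both $u\odot v$ and $u\wedge v$ are $\preceq\lambda|u|^2+\lambda^{-1}|v|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use direct sums, tensor products and scalar multiples. For (ii), take $U=V=u$. For (iii), take $U=(\lambda^{1/2}u,\lambda^{-1/2}v)$ and $V=(\lambda^{-1/2}v,\pm\lambda^{1/2}u)$.
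\end{proof}

\begin{lemma}\label{splitting}
Suppose that
\[f(x)-f(y)=\Phi(x,y)+(x-y)\Psi(x,y)\qquad(x,y\in\F),\]
where $\Phi\preceq q_0$ and $\Psi\preceq q_1$ for constants $q_0,q_1$. If $A$ and $B$ have finite spectrum in $\F$, then
\[\un{f(A)X-Xf(B)}\leq q_0\un X+q_1\un{AX-XB}.\]
\end{lemma}
\begin{proof}
Let $A=\sum a_iE_i$ and $B=\sum b_jF_j$ be the spectral decompositions, and set $M[Y]=\sum_{i,j}M(a_i,b_j)E_iYF_j$. Then
\[f(A)X-Xf(B)=\Phi[X]+\Psi[AX-XB].\]
So it is enough to show that $\un{M[Y]}\leq q\un Y$ when $M\preceq q$ for a constant $q$.

The vectors $U(a_i),V(b_j)$ span a finite-dimensional space. In orthonormal coordinates, $M[Y]=\sum_lU_l(A)YV_l(B)$ with $\sum_lU_l(A)^2\leq q$ and $\sum_lV_l(B)^2\leq q$. The Cauchy--Schwarz inequality gives $\|M[Y]\|\leq q\|Y\|$. The transposed map has the same form, so the same bound holds in the trace norm. It then holds for each Ky Fan norm, because
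\[\|Y\|_{(k)}=\inf\{\|Y_1\|_1+k\|Y_2\|:Y=Y_1+Y_2\}.\]
Hence it holds for $\un-$.
\end{proof}

\section{Reductions}\label{Reductions}

We replace the right-hand sides of (\ref{CI}) and (\ref{OI}) by their tangent lines, which makes the inequalities linear in $f$. We say that a function $f$ on $[0,\infty)$ is \emph{sharp at $c>0$} if
\begin{equation}\label{sharp c}
\un{f(A)X-Xf(B)}\leq\big(f(c)-f(0)-cf'(c)\big)\un X+f'(c)\un{AX-XB}
\end{equation}
for all $A,B\geq0$ with finite spectrum, all $X$ and all $\un-$. We say that an odd function $f$ on $\R$ is \emph{sharp at $\pm a$}, where $a>0$, if
\begin{equation}\label{sharp a}
\un{f(A)X-Xf(B)}\leq2\big(f(a)-af'(a)\big)\un X+f'(a)\un{AX-XB}
\end{equation}
for all self-adjoint $A,B$ with finite spectrum, all $X$ and all $\un-$.

\begin{lemma}\label{closure}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $f$ is sharp at $c$ and $t>0$, then $f(x/t)$ is sharp at $tc$.
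\item A sum of functions sharp at $c$ is sharp at $c$. So is an integral of such functions against a positive measure, provided that it can be differentiated under the integral sign at $c$.
\item If $f'(c)=0$ and $f(0)\leq f(x)\leq f(c)$ for all $x\geq0$, then $f$ is sharp at $c$.
\end{enumerate}
The same statements hold for sharpness at $\pm a$, with the hypothesis of (iii) replaced by $f'(a)=0$ and $|f|\leq f(a)$.
\end{lemma}
\begin{proof}
For (i), replace $A,B$ by $A/t,B/t$. Part (ii) is the triangle inequality in the finite-dimensional span of the operators $E_iXF_j$.

For (iii), suppose that $f$ takes its values in an interval of length $L>0$ and midpoint $m$. Then
\[f(x)-f(y)=(f-m)\wedge1\preceq\frac2L(f-m)^2+\frac L2\leq L.\]
Apply Lemma \ref{splitting} with $\Psi=0$.
\end{proof}

\begin{lemma}\label{tangent}
If $f\in\PP$ is sharp at every $c>0$, then the conclusions of Theorem \ref{Main Thm} hold for $f$. If $f$ is continuous, odd, increasing and concave on $[0,\infty)$, and sharp at every $\pm a$, then the conclusions of Theorem \ref{Odd Thm} hold for $f$.
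\end{lemma}
\begin{proof}
Approximate $A$ and $B$ in the operator norm by operators with finite spectrum. Since $f$ is continuous and $\un X<\infty$, the inequalities (\ref{sharp c}) and (\ref{sharp a}) pass to the limit. If $AX=XB$, then $f(A)X=Xf(B)$. Otherwise, choose $c$ or $2a$ equal to $\un{AX-XB}/\un X$. This gives (\ref{CI}) with $C=1$, or (\ref{OI}).

Choosing $c=\delta$ or $2a=\delta$ instead gives the upper bound for $\Omega^\flat$, because both coefficients are non-negative. The pairs of numbers $(\delta,0)$ and $(\delta/2,-\delta/2)$ give the matching lower bound for $\omega$.
\end{proof}

\begin{lemma}\label{reduction}
If $f_*$ is sharp at every $c\in(0,1/2]$, then every $f\in\PP$ is sharp at every $c>0$.
\end{lemma}
\begin{proof}
Constants and the function $x$ are sharp at every point. By Lemmas \ref{representation} and \ref{closure}, it suffices to show that $f_*$ is sharp at every $c>1/2$. For $c\geq1$ this is Lemma \ref{closure}(iii).

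Let $1/2<c<1$ and put $g(x)=4c(1-c)f_*(x/2c)$. Since $f_*$ is sharp at $1/2$, $g$ is sharp at $c$. Let $h=f_*-g$. Then $h'(x)=(4c-2)(1-x/c)$ on $[0,1]$, and $h'\leq0$ on $[1,\infty)$. Also $h(0)=0$ and $h(\infty)=1-4c(1-c)\geq0$. So $0\leq h\leq h(c)$ and $h'(c)=0$. Thus $h$ is sharp at $c$, and so is $f_*=g+h$.
\end{proof}

\section{Examples}\label{Examples}

The first example shows the method in a case where the algebra is short. The next two use it together with Boyadzhiev's device (\cite{Boyadzhiev}) of cutting an integral representation in two. Examples \ref{rational} and \ref{arctan} are needed in Section \ref{Odd}. The proof of Theorem \ref{Main Thm} does not depend on this section.

\begin{example}\label{rational}
The function $h_t(x)=\dfrac{x}{x^2+t^2}$ is sharp at $\pm a$ whenever $t\geq a$.

By scaling we may take $a=1$. Put $T=1+t^2$ and $\theta=2/T\in(0,1]$, so that
\[h_t'(1)=\frac{1-\theta}T,\qquad 2\big(h_t(1)-h_t'(1)\big)=\frac{2\theta}T.\]
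Define the following functions of $x$:
\[v=x^2-1,\qquad n=1+\frac{\theta v}2=\frac{x^2+t^2}T,\qquad d=4+(1+\theta)v,\qquad j=\frac{4n}d.\]
Note that $d\geq2$. The divided difference of $h_t$ is
\[K(x,y)=\frac{t^2-xy}{(x^2+t^2)(y^2+t^2)}=\Big(\frac t{Tn}\Big)^{\otimes2}-\Big(\frac x{Tn}\Big)^{\otimes2}\preceq\frac1{Tn}.\]
We split $h_t(x)-h_t(y)$ using
\[\Phi=\theta j(x)j(y)\big(h_t(x)-h_t(y)\big),\qquad\Psi=(1-\theta j^{\otimes2})K.\]

Since $8(x^2+n^2)=16+8(1+\theta)v+2\theta^2v^2\leq d^2$, we have
\[\Phi=\frac\theta T\,\frac{4x}d\wedge\frac{4n}d\preceq\frac\theta T\cdot\frac{16(x^2+n^2)}{d^2}\leq\frac{2\theta}T.\]
Next let $z=v/d$, so that $j=1-(1-\theta)z$. Then
\[1-\theta j^{\otimes2}=(1-\theta)\big[(1+\theta z)^{\otimes2}-\theta z^{\otimes2}\big],\]
and
\[n-(1+\theta z)^2-\theta z^2=\theta(1+\theta)z^2\Big(\frac d2-1\Big)\geq0.\]
Hence $1-\theta j^{\otimes2}\preceq(1-\theta)n$ and $\Psi\preceq(1-\theta)/T$. Lemma \ref{splitting} now gives (\ref{sharp a}).
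\end{example}

\begin{example}\label{arctan}
The function $\arctan x$ is sharp at every $\pm a$.

We have $\arctan(x/s)=\int_s^\infty h_t(x)\,dt$, which is sharp at $\pm a$ when $s\geq a$. This settles the case $a\leq1$. For $a>1$, write $\arctan x=\arctan(x/a^2)+h(x)$. Then $h\geq0$ on $[0,\infty)$ and
\[h'(x)=\frac{(a^2-1)(a^2-x^2)}{(1+x^2)(a^4+x^2)}.\]
So $|h|\leq h(a)$ and $h'(a)=0$, and both summands are sharp at $\pm a$. In particular, $\Omega^\flat_{\arctan,\R}(\delta)=2\arctan(\delta/2)$.
\end{example}

\begin{example}
The bounded transform $F(x)=x/\sqrt{1+x^2}$ is sharp at every $\pm a$.

Put $F_R=\frac2\pi\int_0^Rh_{\sqrt{1+\lambda^2}}\,d\lambda$, so that $F=F_\infty$. The case $a\leq1$ follows from Example \ref{rational}. If $a>1$, then $F_R'(a)$ is negative for $R=\sqrt{a^2-1}$ and positive for large $R$. Choose $R$ in between with $F_R'(a)=0$. Then $F-F_R$ is sharp at $\pm a$. The function
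\[F_R(\tan\varphi)=\frac2\pi\sin\varphi\,\arctan(R\cos\varphi)\]
is a product of positive concave functions on $(0,\pi/2)$. It is therefore log-concave, and its critical point is its maximum. So $F_R$ is also sharp at $\pm a$. We obtain $\Omega^\flat_{F,\R}(\delta)=\delta/\sqrt{1+\delta^2/4}$.
\end{example}

\section{Proof of Main Theorem}\label{Main}

Fix $0<c\leq1/2$ and let $b=1-c$. Then $f_*'(c)=2b$ and $f_*(c)-cf_*'(c)=c^2$. By Lemmas \ref{splitting}, \ref{tangent} and \ref{reduction}, it suffices to find kernels on $[0,\infty)$ such that
\begin{equation}\label{goal}
f_*(x)-f_*(y)=\Phi(x,y)+(x-y)\Psi(x,y),\qquad\Phi\preceq c^2,\qquad\Psi\preceq2b.
\end{equation}

We use the constants
\[\rho=\sqrt2-1,\qquad\sigma=1-\frac1{\sqrt2},\qquad\kappa=\frac c{2\rho},\qquad\Pi=2b-\kappa\rho^2=2-c-\kappa,\]
together with $\beta=1/(2b)$ and $\nu=1/\Pi$. Since $\Pi/(2b)=1-\rho c/(4b)\geq1-\rho/4$, we have
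\begin{equation}\label{constants}
\tfrac12\leq\beta\leq\tfrac12+c\leq1,\qquad\beta\leq\nu\leq1.116\,\beta.
\end{equation}

For $x\geq0$ write $s=x/c$ and $D=s^2+\rho s+1$. For $x>1$ also write $t=x-1$. We define six functions of $x$, separately on $J_0=[0,1]$ and $J_1=(1,\infty)$:
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|cccccc}
 & p & \alpha & \gamma & \phi & w & k\\\hline
J_0 & 1-x & 0 & 0 & 1 & \dfrac{x(x-c)}b & \dfrac{\sqrt2}D\\
J_1 & 0 & \dfrac b{(1+t)(b+t)} & t\alpha & \alpha+\dfrac{1+b}b\gamma & \phi & \dfrac c{2x}
\end{array}
\]
The divided difference $K$ of $f_*$ is symmetric. It equals $p(x)+p(y)$ on $J_0\times J_0$ and vanishes on $J_1\times J_1$. On $J_0\times J_1$ it equals $p^2/(p+t)$, where $p=1-x$ and $t=y-1$. We take
\[\Phi(x,y)=\kappa(x-y)k(x)k(y),\qquad\Psi=K-\kappa k^{\otimes2},\]
so that the identity in (\ref{goal}) holds.

\begin{remark}
These choices are guided by the scalar case of equality, which forces both bounds in (\ref{goal}) to be attained at $(x,y)=(0,c)$ and $(c,0)$. On $J_0$, the function $k$ is chosen to make the bound in Step 1 an equality at $x=0$ and, to second order, at $x=c$. On $J_1$, the expression $\phi p-\gamma$ is the linear interpolant of $p^2/(p+t)$ at the corresponding points $p=1$ and $p=b$.
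\end{remark}

\noindent\textbf{Step 1. The bound for $\Phi$.}
We have $\Phi=c\kappa\,\big((s-\sigma/2)k\big)\wedge k$. Lemma \ref{rules}(iii) with $\lambda=2\sqrt2$ gives $\Phi\preceq c\kappa k^2Q$, where
\[Q=2\sqrt2\Big(s-\frac\sigma2\Big)^2+\frac1{2\sqrt2}=\rho\big(1-2s+(4+2\sqrt2)s^2\big).\]
Since $2\rho c\kappa=c^2$, we need $k^2Q\leq2\rho$. On $J_0$ this follows from
\[D^2-Q/\rho=s(s-1)^2(s+2\sqrt2)\geq0.\]
On $J_1$ we have $s\geq2$, so $Q\leq2\sqrt2s^2$ and $k^2Q\leq\sqrt2/2<2\rho$.

\vspace{0.1in}

\noindent\textbf{Step 2. A decomposition of $\Psi$.}
Let $N$ be the symmetric kernel that vanishes on $J_0\times J_0$ and $J_1\times J_1$ and equals $w(x)\alpha(y)\,pt/(p+t)$ on $J_0\times J_1$. We claim that
\begin{equation}\label{K identity}
K=p\odot\phi+\gamma\odot(w-\phi)-N.
\end{equation}
This is clear on the two diagonal blocks. On $J_0\times J_1$ we have $bw(x)=b+p^2-(1+b)p$, so the right-hand side is
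\[p\alpha\Big(1+\frac{tp}b-\frac{tw}{p+t}\Big)=p\alpha\cdot\frac{p(1+t)(b+t)}{b(p+t)}=\frac{p^2}{p+t},\]
as required.

Now put $\psi=\frac12(\Pi-\kappa)\phi-p+\kappa k$. Then
\begin{equation}\label{Psi identity}
\Psi=\nu(\Pi\phi-\psi-\gamma)^{\otimes2}-\nu\psi^{\otimes2}-\kappa(\phi-k)^{\otimes2}+\gamma\odot\Big(w-\nu\psi-\frac{\nu\gamma}2\Big)-N.
\end{equation}
Indeed, the first, second and fourth terms add up to
\[\Pi\phi^{\otimes2}-\phi\odot\psi+\gamma\odot(w-\phi)=\kappa\phi^{\otimes2}-\kappa k\odot\phi+p\odot\phi+\gamma\odot(w-\phi),\]
and (\ref{Psi identity}) follows from (\ref{K identity}).

To bound $N$, let $e_p\in L^2(0,\infty)$ be the function $\xi\mapsto pe^{-p\xi}$. Then $\langle e_p,e_t\rangle=pt/(p+t)$ and $|e_p|^2=p/2$. So $N=u\odot v$, where $u=we_p$ on $J_0$, $v=\alpha e_t$ on $J_1$, and both vanish elsewhere. Taking $\lambda=1/2$ in Lemma \ref{rules}(iii) gives $N\preceq\frac14pw^2+\alpha\gamma$.

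We use $\lambda=4$ for the fourth term of (\ref{Psi identity}). The result is $\Psi\preceq q$, where
\begin{align*}
q={}&\nu(\Pi\phi-\psi-\gamma)^2+\nu\psi^2+\kappa(\phi-k)^2\\
&+4\gamma^2+\frac14\Big(w-\nu\psi-\frac{\nu\gamma}2\Big)^2+\frac14pw^2+\alpha\gamma.
\end{align*}
It remains to prove the scalar inequality $q\leq2b$.

\vspace{0.1in}

\noindent\textbf{Step 3. The inequality $q\leq2b$ on $J_0$.}
Here $\phi=1$ and $\gamma=0$, so
\[2b-q=2\psi+\kappa\big(\rho^2-(1-k)^2\big)-2\nu\psi^2-\tfrac14(w-\nu\psi)^2-\tfrac14pw^2.\]
Let $u=s-\sigma$. From the definitions,
\[\psi=x-\kappa(\sqrt2-k)=\frac{x(s-1)}D\,u,\qquad w=\frac{x(s-1)}D\cdot2\beta cD,\]
\[\kappa\big(\rho^2-(1-k)^2\big)=-\frac{x(s-1)(s+\rho)(s+\sqrt2)}{D^2}.\]
We also have the polynomial identity
\[2uD-(s+\rho)(s+\sqrt2)=(s-1)L,\qquad L=2s^2+3\rho s+4\sigma.\]
Therefore $2b-q=x(s-1)^2D^{-2}(L-R)$, where
\[R=x\Big[2\nu u^2+\Big(\beta cD-\frac{\nu u}2\Big)^2+(1-x)\beta^2c^2D^2\Big].\]
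We must show that $R\leq L$.

If $u<0$, then $x<0.15$, $|u|<0.3$ and $\beta cD<0.61$. The bracket is then less than $1.2$, so $R<0.18<L$.

Now let $u\geq0$. Expanding the square gives
\[R=\Big(2\nu+\frac{\nu^2}4\Big)xu^2+x(2-x)\beta^2c^2D^2-\nu\beta c^2Dsu.\]
By (\ref{constants}), $2\nu+\nu^2/4\leq2.55\beta$ and $\nu\geq\beta$. Also $x(2-x)\leq1$ and $c(D-su)=c+x/\sqrt2\leq1.21$. Hence
\[R\leq2.55\beta xu^2+\beta^2c^2D(D-su)\leq2.55\big(\tfrac12+c\big)u^2+1.21cD.\]
Comparing coefficients, for $s\geq0$ we have
\begin{align*}
2.55u^2+1.21D&\leq3.76s^2-0.99s+1.43,\\
L-1.275u^2&\geq0.72s^2+1.98s+1.06.
\end{align*}
So it suffices to prove
\[c\,(3.76s^2-0.99s+1.43)\leq0.72s^2+1.98s+1.06.\]
If $s\leq2$, we use $c\leq1/2$. The inequality then reduces to $1.16s^2\leq2.475s+0.345$, which is true. If $s\geq2$, we use $c\leq1/s$. The left-hand side is then at most $3.76s-0.27$, and the quadratic $0.72s^2-1.78s+1.33$ is positive because its discriminant is negative.

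\vspace{0.1in}

\noindent\textbf{Step 4. The inequality $q\leq2b$ on $J_1$.}
On $J_1$ we have $p=0$, $w=\phi$, $0<\alpha\leq\phi\leq1$, and
\[\phi-\gamma=\frac1x,\qquad1-\phi=\frac{t\gamma}b.\]
In particular,
\[2b(1-\phi^2)=2t\gamma(1+\phi)\geq4t\gamma\alpha=4\gamma^2.\]
So it suffices to show that $S:=(q-4\gamma^2)/\phi^2$ is at most $2b$.

Let $\eta=\gamma/\phi$, so that $0<\eta<b/(1+b)\leq1/2$. Put $z=\kappa(b+c\eta)/2$. Then
\[\frac k\phi=\frac c2(1-\eta),\qquad\frac\psi\phi=\frac\Pi2-z,\qquad\frac\alpha\phi=1-(1+2\beta)\eta.\]
Substituting these into $q$ gives
\begin{align*}
S={}&\frac\Pi2+2\nu z^2-2\nu z\eta-(1+2\beta-\nu)\eta^2\\
&+\frac\kappa4\big(2-c(1-\eta)\big)^2+\frac14\Big(\frac12+\nu z-\frac{\nu\eta}2\Big)^2.
\end{align*}

We drop the term $-2\nu z\eta$. We may also drop $-\nu\eta/2$ inside the last square, since $0<\nu\eta/2<1/2$. By (\ref{constants}), $1+2\beta-\nu\geq1.44$ and $\nu\leq1.116$. Moreover,
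\[0<z=\frac{cb+c^2\eta}{4\rho}\leq0.151(1+\eta).\]
Finally, $c\,(2-c(1-\eta))^2$ is increasing for $c\in[0,1/2]$. Therefore
\begin{align*}
S-\frac\Pi2&\leq0.051(1+\eta)^2+0.151(1.5+0.5\eta)^2\\
&\qquad+\tfrac14(0.669+0.169\eta)^2-1.44\eta^2\\
&\leq0.503+0.386\eta-1.34\eta^2<0.54.
\end{align*}
On the other hand, $2b-\Pi/2=b+\rho c/4\geq\frac12+\frac\rho8>0.55$. So $S\leq2b$.

This proves (\ref{goal}), and with it Theorem \ref{Main Thm}.\qed

\section{Odd Functions on the Real Line}\label{Odd}

\begin{proof}[Proof of Theorem \ref{Odd Thm}]
By (\ref{Bernstein}) and Lemmas \ref{closure} and \ref{tangent}, it suffices to show that
\[f(x)=\sgn(x)\big(1-e^{-|x|}\big)\]
is sharp at every $\pm a$. In each of two cases we write $f=g+h$, where $g$ is sharp at $\pm a$ by Section \ref{Examples} and $h$ satisfies $h'(a)=0$ and $|h|\leq h(a)$.

First let $a\leq2$. The Poisson formula for the half-plane gives $f=g_0$, where
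\[g_\tau(x)=\frac2\pi\int_\tau^\infty h_t(x)(1-\cos t)\,dt.\]
By Example \ref{rational}, $g_\tau$ is sharp at $\pm a$ when $\tau\geq a$. The derivative $h_t'(a)=(t^2-a^2)/(t^2+a^2)^2$ is negative for $t<a$, so $g_a'(a)\geq f'(a)=e^{-a}$. Also,
\[g_{2\pi}'(a)\leq\frac2\pi\int_{2\pi}^\infty\frac{1-\cos t}{t^2}\,dt\leq\frac1{\pi^2}<e^{-2}\leq e^{-a}.\]
Here we used $\int_{2\pi}^\infty t^{-2}\cos t\,dt=2\int_{2\pi}^\infty t^{-3}\sin t\,dt>0$. By continuity there is $\tau\in[a,2\pi]$ with $g_\tau'(a)=f'(a)$.

Let $h=f-g_\tau$. Then $h'(a)=0$ and
\[h(e^u)=\frac1\pi\int_{-\infty}^{\log\tau}\frac{1-\cos(e^v)}{\cosh(u-v)}\,dv>0.\]
The function $1/\cosh$ is log-concave. So is $1-\cos(e^v)$ for $e^v<2\pi$, because its logarithmic derivative is $t\cot(t/2)$ with $t=e^v$, which is decreasing. A convolution of log-concave functions is log-concave (\cite{Prekopa}). Hence the critical point $a$ is the maximum of $h$ on $(0,\infty)$, and $|h|\leq h(a)$.

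Now let $a>2$. The function $(1+x^2)e^{-x}$ is decreasing. Put $\lambda=(1+a^2)e^{-a}$, so that $\lambda<5e^{-2}<0.677$. Let $g=\lambda\arctan$, which is sharp at $\pm a$ by Example \ref{arctan}. Then $h=f-g$ satisfies
\[h'(x)=\frac{(1+x^2)e^{-x}-\lambda}{1+x^2}\qquad(x>0).\]
So $h$ increases on $[0,a]$ and decreases on $[a,\infty)$. Its limit at infinity is $1-\lambda\pi/2>-0.07$, while
\[h(a)\geq h(2)\geq1-e^{-2}-0.677\arctan2>0.11.\]
Thus $|h|\leq h(a)$ in this case too.
\end{proof}

The following consequence is the sharp H\"older estimate for the noncommutative Mazur map in the operator norm.
\begin{corollary}
Let $S=U|S|$ and $T=V|T|$ be polar decompositions of arbitrary bounded operators, and let $0<r<1$. Then
\[\big\|\,U|S|^r-V|T|^r\,\big\|\leq2^{1-r}\|S-T\|^r.\]
Equality holds for $T=-S$.
\end{corollary}
\begin{proof}
Apply (\ref{Mazur}) with $X=I$, $A=\left(\begin{smallmatrix}0&S^*\\S&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$. The lower left block of $\sgn(A)|A|^r$ is $U|S|^r$, and likewise for $B$.
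\end{proof}

\section{How Much of Ando's Theorem Survives?}\label{Limits}

Taking $X=I$ and the Ky Fan norms in Theorem \ref{Main Thm}, we obtain for $f\in\PP$ and $A,B\geq0$:
\[\frac1k\|f(A)-f(B)\|_{(k)}\leq f\Big(\frac1k\|A-B\|_{(k)}\Big),\qquad k\leq\dim\HH.\]
For operator monotone $f$ this follows from (\ref{Ando ineq}) and Jensen's inequality. One might hope that (\ref{Ando ineq}) itself extends to $\PP$. It does not, even for Bernstein functions and $2\times2$ matrices.

\begin{example}
Let $f(x)=1-e^{-x}$ and
\[B=\begin{pmatrix}0&0\\0&4\end{pmatrix},\qquad v=\frac12\begin{pmatrix}\sqrt3\\-1\end{pmatrix},\qquad w=\frac12\begin{pmatrix}1\\\sqrt3\end{pmatrix},\qquad A_t=B+tvv^*.\]
Then $\|f(|A_t-B|)\|_1=1-e^{-t}<1$. As $t\to\infty$, one eigenvalue of $A_t$ tends to infinity. The other tends to $\langle Bw,w\rangle=3$, and its eigenvector tends to $w$. So $f(A_t)-f(B)$ converges to $\Delta=e^{-B}-e^{-3}ww^*$. We compute
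\[\operatorname{tr}\Delta=1+e^{-4}-e^{-3},\qquad\det\Delta=e^{-4}-\tfrac34e^{-3}-\tfrac14e^{-7}<0.\]
Hence $\|\Delta\|_1^2=(\operatorname{tr}\Delta)^2-4\det\Delta>1.015$, and (\ref{Ando ineq}) fails in the trace norm for large $t$.
\end{example}

The same example rules out, for this $f$, the commutator version of (\ref{Ando ineq}) stated as Conjecture 1.8 in \cite{Herrera} for operator monotone functions. That inequality therefore needs more of $f$ than (\ref{CI}) does.

\begin{remark}
We have proved Theorem \ref{Odd Thm} only for Bernstein functions. We do not know whether it holds for the odd extension of every $f\in\PP$ with $f(0)=0$. By Lemma \ref{representation}, it would be enough to treat the odd extension of $f_*$.
\end{remark}

\end{document}
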